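\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{consA}{Construction~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem*{thmD}{Theorem~D}
\newtheorem*{corE}{Corollary~E}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Bt}[1]{\operatorname{B}_{#1}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\G}{\mathcal{G}}
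\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathbf{m}}

\title[Dehn twist quotients versus homotopy groups]
{Punctured spheres with collisions:\\ Dehn twist quotients vs. homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Group $2k$ punctures on a sphere into $k$ pairs. Let $\G_k$ be the quotient of the pure mapping class group in which the square of the braid twist along any collision path joining two partners is trivial. This group has an explicit finite presentation.

We prove that the centre of $\G_k$ is the homotopy group $\pi_k(S^2)$ for all $k\ge4$. The same group is the fundamental group of the complement of an arrangement of lines and conics. In the plane the phenomenon disappears: every graphic arrangement group embeds in a product of pure braid groups, which settles a problem of Cohen and Falk.
\end{abstract}

\maketitle
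\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Motivations}

\paragraph{\textbf{Homotopy groups as centres}}\

Wu \cite{Wu} realized $\pi_k(S^2)$ as the centre of an explicit finitely generated group. One starts with $\langle y_1,\dots,y_k\mid y_1\cdots y_k\rangle$ and kills every iterated commutator that involves conjugates of all the $y_i$. Mikhailov and Wu \cite{MW1} found similar groups for higher spheres and for Moore spaces.

All these groups are given by infinitely many relations, which raises the problem of finding \emph{finitely presented} ones. A finitely generated abelian group is of course its own centre. What is wanted is a uniform presentation that can be written down without knowing the answer. In \cite{MW2} this was achieved for the spaces $\Sigma K(A,1)$ with $A$ finite abelian. The sphere $S^2=\Sigma K(\ZZ,1)$ falls outside that theorem and, to our knowledge, has remained open. We settle it here.

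\paragraph{\textbf{Graphic arrangement groups}}\

A graph $\Gamma$ on a set $V$ defines the arrangement of hyperplanes $z_u=z_v$ in $\CC^V$, one for each edge $uv$. The fundamental group $P_\Gamma$ of its complement maps to the product of the pure braid groups of the maximal cliques of $\Gamma$. Cohen and Falk \cite{CF} proved that this map is injective when any two $4$-cliques share at most an edge. They gave further examples and left the general case open. We need the general case for our main theorem, and we prove it.

\subsection{Topological realizations of collisions}\

Letting two points collide imposes a relation on a braid group. We recall three instances.
\begin{itemize}
\item In \cite{All}, strands pass through a cone point of order two, which produces the Artin groups of type $D$.
\item In \cite{CF,BMPP}, two points may collide unless they are adjacent in a given graph.
\item In \cite{QZ}, Qiu and Zhou impose $\Bt{s}^4=1$ for every collision path $s$ from a decoration to a puncture. They show that these relations cut out commutation relations in the braid twist group. They realize the quotient by adding collision strata to a moduli space.
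\end{itemize}

\paragraph{\textbf{Collisions as a source of commutators}}\

Following \cite{QZ}, we impose a power of the twist along all collision paths. We then compute what this does to a normal subgroup. We use the exponent $2$ in place of $4$, and the normal subgroup is a point-pushing subgroup. A single collision relation then forces two entire normal closures to commute. After the punctures are doubled, relations of this kind can replace Wu's iterated commutators.

\begin{consA}
Let $V$ be a set of punctures and $\Gamma$ a graph on $V$. We impose
\[
 \Bt{s}^2=1\qquad\text{for every collision path $s$ joining two non-adjacent vertices.}
\]
The resulting quotient of the pure braid group $P_V$ is $P_\Gamma$. The resulting quotient of the pure mapping class group $\PMod_V$ of the sphere is denoted by $\G_\Gamma$. In both cases, forgetting punctures defines the \emph{clique map} $\Phi$ to the product of the groups of the maximal cliques.
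\end{consA}

\subsection{Context and results}\

Section~\ref{sec:pre} collects the standard facts that we use. In Section~\ref{sec:plane} we treat the plane. There we allow an arbitrary order $m_{uv}\in\{1,2,\dots,\infty\}$ for each pair, with the relation $\Bt{s}^{2m_{uv}}=1$. The vortex relation of \cite{QZ} is the case $m_{uv}=2$.

\begin{thmB}[Theorem~\ref{thm:plane} and Corollary~\ref{cor:linear}]
In the plane, the clique map is injective for every choice of orders. In particular, every graphic arrangement group embeds in a product of pure braid groups, and is linear and residually torsion-free nilpotent.
\end{thmB}

In Sections~\ref{sec:sphere} and~\ref{sec:centre} we turn to the sphere. Given a graph $\Lambda$, let $S\Lambda$ be obtained by adding two non-adjacent vertices, each joined to every vertex of $\Lambda$. Under a connectivity condition (Definition~\ref{def:thick}), the kernel of the clique map is a cohomotopy group.

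\begin{thmC}[Theorem~\ref{thm:kernel}]
Let $\Lambda$ be a thick graph with clique complex $K$. Then the kernel of the clique map of $\G_{S\Lambda}$ is isomorphic to $[\Sigma^2K,S^2]_*$.
\end{thmC}

Let $O_k$ be the graph on $k$ pairs of vertices in which only partners are non-adjacent, and put $\G_k=\G_{O_k}$. Write $\sigma_i$ for the Artin generators and $\Delta_n^2=(\sigma_1\cdots\sigma_{n-1})^n$. Our main result is the following.

\begin{thmD}[Theorem~\ref{thm:main}]
For $k\ge4$, the centre of the finitely presented group
\[
 \G_k\cong P_{2k-1}\big/\nc{\sigma_1^2,\ \sigma_3^2,\ \dots,\ \sigma_{2k-3}^2,\ \Delta_{2k-2}^2,\ \Delta_{2k-1}^2}
\]
is isomorphic to $\pi_k(S^2)$. The centre is also the set of elements of finite order. Here the normal closure is taken in the pure braid group $P_{2k-1}$.
\end{thmD}

In Section~\ref{sec:conic} we realize $\G_k$ by adding collision strata to $M_{0,2k}$, and deduce the following.

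\begin{corE}[Corollary~\ref{cor:conic}]
For $k\ge4$, there is an arrangement of $2(k-1)(k-2)$ lines and $2k-4$ smooth conics in $\CC^2$ whose complement has fundamental group $\G_k$. In particular, such groups can have $p$-torsion for any prime $p$.
\end{corE}

\subsection{Comparison with other works}

\paragraph{\textbf{Wu's formula}}\

Proposition~\ref{prop:cohomotopy} is a variant of Wu's formula for flag complexes. Its proof follows Wu's method, namely Milnor's construction together with a lift to a free group on one more puncture. Other descriptions of $\pi_k(S^2)$, as subquotients, use Brunnian braids \cite{BCWW} or colimits of classifying spaces \cite{EM}. The new point here is Proposition~\ref{prop:split}, which obtains all the necessary commutators from finitely many relations.

\paragraph{\textbf{Retractions}}\

Correcting a braid by commuting retractions is a known device, see \cite{Sta,CFR,CF}. We combine it with the fibre product of Lemma~\ref{lem:one}. The holonomy Lie algebras of graphic arrangements were determined in \cite{LS}.

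\paragraph{\textbf{Scope}}\

We do not compute any new homotopy group, and we do not treat the spheres $S^d$ with $d\ge4$. Corollary~E does not decide whether the group of an arrangement of lines alone can have torsion.

\section{Preliminaries}\label{sec:pre}

\subsection*{Convention}
\begin{itemize}
\item \textbf{Sets:} We write $X+a$ and $X-a$ for adding and removing one element.
\item \textbf{Graphs:} Graphs are finite and simple. A \emph{non-edge} is a pair of distinct non-adjacent vertices.
\item \textbf{Groups:} We write $\nc{\cdot}$ for normal closure and $[\cdot,\cdot]$ for commutators.
\item \textbf{Spaces:} We write $[A,B]_*$ for the set of pointed homotopy classes of maps.
\end{itemize}

\subsection{Braid twists and forgetful maps}\

For a finite set $V$, let $P_V=\pi_1\Conf_V(\CC)$. Let $\PMod_V$ be the pure mapping class group of the sphere with punctures $V$. It is trivial for $|V|\le3$, and it equals $\pi_1M_{0,V}$ for $|V|\ge3$.

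\begin{definition}
A \emph{collision path of type $uv$} is a simple arc $s$ that joins the punctures $u$ and $v$ and avoids all other punctures. Its \emph{braid twist} $\Bt{s}$ is the half twist along $s$.
\end{definition}

The square $\Bt{s}^2$ is the Dehn twist about the boundary of a neighbourhood of $s$. By change of coordinates, all squares of a given type $uv$ are conjugate in the pure group. We write $T_{uv}$ for any one of them. Forgetting a puncture $w$ kills $T_{uv}$ if $w\in\{u,v\}$, and otherwise sends it to a twist of the same type. Hence forgetful maps descend to the quotients of Construction~A. We denote by $N_v$ the kernel of forgetting $v$, in either $P_V$ or $\PMod_V$.

The following facts are standard. See \cite{Art,FN,FM} for the first three.

\begin{itemize}
\item[(P1)] The spaces $\Conf_W(\CC)$, and $M_{0,W}$ for $|W|\ge3$, are aspherical. Adding a point gives a fibre bundle over each of them. For $|W|\ge3$ this gives the Birman exact sequence
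\[
 1\to\pi_1(S^2\smallsetminus W)\to\PMod_{W+b}\to\PMod_W\to1,
\]
which is compatible with forgetting points of $W$. A simple loop around $u\in W$ maps to a twist $T_{bu}^{\pm1}$. By induction, $\PMod_V$ is torsion-free, and it has trivial centre for $|V|\ge4$.

\item[(P2)] For $|V|\ge2$ we have $\PMod_{V+\infty}=P_V/\langle\Delta_V^2\rangle$. The full twist $\Delta_V^2$ is central, has all linking numbers equal to $1$, and maps to $\Delta_X^2$ for $X\subset V$.

\item[(P3)] Place $V$ on the real line. Let $A_{uv}=\Bt{s}^2$, where $s$ is the upper half circle from $u$ to $v$. These elements generate $P_V$, subject to finitely many relations. For $X\subset V$, the forgetful map $P_V\to P_X$ has a section with $A_{uv}\mapsto A_{uv}$. It is induced by a disc that contains $X$ and passes above the other points.

\item[(P4)] Let $D$ be an irreducible hypersurface in a connected complex manifold $Y$. Then $\pi_1(Y\smallsetminus D)\to\pi_1Y$ is surjective, and its kernel is normally generated by a meridian of $D$.
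\end{itemize}

The meridian of the hypersurface $z_u=z_v$ is $T_{uv}$. So by (P4), the quotient $P_\Gamma$ of Construction~A is indeed the graphic arrangement group.

\subsection{Milnor's construction}\label{sec:milnor}\

Let $G=F[S^1]$ be the free simplicial group on $S^1=\Delta^1/\partial\Delta^1$, with the base point set equal to $1$. Milnor's theorem \cite{Mil} states that $|G|\simeq\Omega S^2$. Like every simplicial group, $G$ is a Kan complex \cite{GJ}.

For $0\le j\le n+1$, let $\xi_j\in G_n$ be the monotone map $[n]\to[1]$ with exactly $j$ zeros. Then $\xi_0=\xi_{n+1}=1$, and $G_n$ is free on $\xi_1,\dots,\xi_n$. The face $d_i$ sends $\xi_j$ to $\xi_j$ for $j\le i$, and to $\xi_{j-1}$ for $j>i$. Putting $y_j=\xi_j^{-1}\xi_{j+1}$, we obtain
\begin{equation}\label{eq:milnor}
 G_n=\langle y_0,\dots,y_n\mid y_0\cdots y_n\rangle,\qquad
 d_iy_j=\begin{cases}y_j&\text{if }j<i,\\ 1&\text{if }j=i,\\ y_{j-1}&\text{if }j>i.\end{cases}
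\end{equation}
Thus $G_n$ is the fundamental group of a sphere with $n+1$ punctures, and $d_i$ fills in the puncture $i$.

\section{Planes with collisions}\label{sec:plane}

\subsection{A single collision}\

The first lemma holds on both surfaces.

\begin{lemma}\label{lem:one}
Let $H_V$ denote either $P_V$ or $\PMod_V$, and in the second case assume $|V|\ge5$. Let $u\ne v$ be in $V$ and put $W=V-u-v$. Then the forgetful maps induce an isomorphism
\[
 H_V/\nc{T_{uv}}\ \cong\ H_{W+u}\times_{H_W}H_{W+v}.
\]
In particular, $[N_u,N_v]\subset N_u\cap N_v=\nc{T_{uv}}$.
\end{lemma}

\begin{proof}
Let $B$ be $\Conf_W(\CC)$ or $M_{0,W}$, respectively. Let $Y\to B$ be the bundle obtained by adding one point, and let $U$ be its fibre. Then $H_V$ is the fundamental group of the complement of the diagonal in $Y\times_BY$. The diagonal is an irreducible hypersurface with meridian $T_{uv}$. By (P4), the left-hand side is $\pi_1(Y\times_BY)$.

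Since $\pi_2B=0$, this group is an extension of $\pi_1B$ by $\pi_1U\times\pi_1U$. So is the right-hand side. The natural map between them is the identity on the kernel and on the quotient, hence is an isomorphism.
\end{proof}

\subsection{Commuting retractions}\

Let $H$ be a group with pairwise commuting idempotent endomorphisms $\epsilon_v$, for $v\in V$. For $Y\subset V$ put $r_Y=\prod_{v\notin Y}\epsilon_v$. We call $g\in r_Y(H)$ \emph{Brunnian on $Y$} if $\epsilon_v(g)=1$ for all $v\in Y$.

\begin{lemma}\label{lem:retract}
Let $\Gamma$ be a graph on $V$, and let $L\lhd H$ satisfy $\epsilon_v(L)\subset L$ for all $v$. Suppose that $L$ contains every element that is Brunnian on a set which is not a clique. If $h\in H$ satisfies $r_X(h)\in L$ for all maximal cliques $X$, then $h\in L$.
\end{lemma}

\begin{proof}
We show that $r_Y(h)\in L$ for all $Y\subset V$, by induction on $|Y|$. The case $Y=V$ is the claim.

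If $Y$ is a clique, it lies in a maximal clique $X$, and $r_Y(h)=r_Yr_X(h)\in L$.

Otherwise put $g=r_Y(h)$. By induction,
\begin{equation}\label{eq:faces}
 \epsilon_v(g)\in L\qquad\text{for all }v\in Y.
\end{equation}
Fix $v\in Y$ and replace $g$ by $g'=g\,\epsilon_v(g)^{-1}$. Then $g'$ lies in $r_Y(H)$ and is congruent to $g$ modulo $L$, so it still satisfies \eqref{eq:faces}. Moreover $\epsilon_v(g')=1$. If $\epsilon_u(g)=1$ for some $u$, then also $\epsilon_u(g')=1$, because $\epsilon_u$ and $\epsilon_v$ commute.

After doing this once for each $v\in Y$, we reach an element that is Brunnian on $Y$ and congruent to $r_Y(h)$ modulo $L$. This element lies in $L$ by assumption.
\end{proof}

We record the case of a free group for use in Section~\ref{sec:centre}.

\begin{lemma}\label{lem:free}
Let $H$ be free on $\{y_v\}_{v\in V}$, let $\epsilon_v$ kill $y_v$ and fix the other generators, and put $R_v=\nc{y_v}$. For any graph $\Gamma$ on $V$,
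\[
 \bigcap_{X\text{ clique}}\ker r_X=\prod_{uv\text{ non-edge}}[R_u,R_v].
\]
\end{lemma}

\begin{proof}
Let $L$ be the right-hand side. It is normal and is preserved by each $\epsilon_v$. A clique omits at least one end of every non-edge, so $L$ lies in the left-hand side.

For the converse we apply Lemma~\ref{lem:retract}. An element that is Brunnian on a non-clique lies in $R_u\cap R_v$ for some non-edge $uv$. So it suffices to show $R_u\cap R_v\subset[R_u,R_v]$.

Write $H=H'*\langle y_u\rangle*\langle y_v\rangle$. The kernel of the retraction onto $H'$ is a free product $H_u*H_v$, where $H_u$ and $H_v$ are generated by the $H'$-conjugates of $y_u$ and $y_v$, respectively. On this kernel, $\epsilon_u$ and $\epsilon_v$ are the projections onto $H_v$ and $H_u$. Hence $R_u\cap R_v$ is the kernel of $H_u*H_v\to H_u\times H_v$. That kernel is $[H_u,H_v]\subset[R_u,R_v]$.
\end{proof}

\subsection{The embedding}\

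Let $\m=(m_{uv})$ assign an order in $\{1,2,\dots,\infty\}$ to each pair of distinct elements of $V$. Put
\[
 P_\m=P_V/\nc{A_{uv}^{m_{uv}}\mid m_{uv}<\infty}.
\]
Let $\Gamma$ be the graph whose edges are the pairs with $m_{uv}\neq1$. If all orders are $1$ or $\infty$, then $P_\m=P_\Gamma$.

\begin{theorem}\label{thm:plane}
The clique map $\Phi\colon P_\m\to\prod_XP_{\m|X}$, where $X$ runs over the maximal cliques of $\Gamma$, is injective.
\end{theorem}

\begin{proof}
Let $\epsilon_v$ be the endomorphism of $H=P_V$ that forgets $v$ and then applies the section of (P3). It kills the generators that involve $v$ and fixes the others. So the $\epsilon_v$ are commuting idempotents, and $r_Y(H)\cong P_Y$. They preserve $L=\ker(P_V\to P_\m)$.

Suppose that $g\in P_Y$ is Brunnian on $Y$ and that $Y$ contains a non-edge $uv$. Then $g\in N_u\cap N_v$. By Lemma~\ref{lem:one} applied to $P_Y$, the element $g$ is a product of conjugates of $A_{uv}^{\pm1}$. As $m_{uv}=1$, it lies in $L$.

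Finally, if $h\in P_V$ has trivial image in $P_{\m|X}$, then $r_X(h)\in L$. The theorem now follows from Lemma~\ref{lem:retract}.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $\Gamma$ be any graph on $\{1,\dots,n\}$.
\begin{enumerate}
\item The group $P_\Gamma$ is linear and residually torsion-free nilpotent.
\item The fundamental group of $\{x\in\CC^n\mid x_i\ne\pm x_j\text{ for all edges }ij\}$ is linear.
\end{enumerate}
\end{corollary}

\begin{proof}
Pure braid groups are linear over $\CC$ \cite{Big,Kra} and residually torsion-free nilpotent \cite{FR}. Both properties pass to subgroups of finite products, which proves (1).

For (2), add a vortex $c$ with $m_{ci}=2$ for all $i$. Put $m_{ij}=\infty$ on edges and $m_{ij}=1$ on non-edges. Translate $c$ to $0$, pass to the cover $x_i^2=z_i$, and fill in the hyperplanes $x_i=0$. Their meridians are the conjugates of $A_{ci}^2$. By (P4), the group in (2) is a subgroup of index $2^n$ in $P_\m$.

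The same argument shows that the group $P_{\m|X+c}$ of a clique contains the pure Artin group of type $D_{|X|}$ with finite index. It is therefore linear over $\CC$ by \cite{CW,Dig}. Now apply Theorem~\ref{thm:plane}.
\end{proof}

\section{Spheres with collisions}\label{sec:sphere}

Let $\Lambda$ be a graph on a set $W$. The \emph{cone} $C\Lambda$ has one more vertex $a$, joined to all of $W$. The \emph{suspension} $S\Lambda$ has two more vertices $a$ and $b$, joined to all of $W$ but not to each other.

\begin{definition}\label{def:thick}
A nonempty graph is \emph{thick} if
\begin{itemize}
\item each maximal clique has at least three vertices, and
\item any two maximal cliques are linked by a sequence of maximal cliques in which consecutive terms share at least two vertices.
\end{itemize}
\end{definition}

\subsection{Cones}\

\begin{lemma}\label{lem:cone}
If $\Lambda$ is thick, then the clique map $\G_{C\Lambda}\to\prod_X\PMod_{X+a}$ is injective. Here $X$ runs over the maximal cliques of $\Lambda$.
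\end{lemma}

\begin{proof}
Put $a$ at infinity. By (P2), $\G_{C\Lambda}=P_\Lambda/\langle\Delta_W^2\rangle$. Let $g\in P_W$ represent an element of the kernel. Its image in $P_X$ is $\Delta_X^{2n_X}$ for some integer $n_X$.

This integer is the linking number in $g$ of any two strands of $X$. By thickness, all $n_X$ are equal to one integer $n$. Then $g\Delta_W^{-2n}$ has trivial image in every $P_X$. By Theorem~\ref{thm:plane}, it is trivial in $P_\Lambda$.
\end{proof}

\subsection{The point-pushing subgroup}\

Let $F=\pi_1(S^2\smallsetminus W,*)$. For $u\in W$, let $R_u\lhd F$ be the normal closure of a simple loop around $u$. Put
\begin{equation}\label{eq:C}
 C=\prod_{uv\text{ non-edge of }\Lambda}[R_u,R_v].
\end{equation}
The next proposition is the key calculation. It plays the role that the computation of the collision relations inside the braid twist group plays in \cite{QZ}.

\begin{proposition}\label{prop:split}
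Suppose that $|W|\ge3$. Then pushing $b$ and forgetting $b$ give a split exact sequence
\[
 1\to F/C\to\G_{S\Lambda}\to\G_{C\Lambda}\to1.
\]
\end{proposition}

\begin{proof}
Put $V=W+a+b$ and $E=\PMod_{W+*}$. By (P1), we regard $F$ as a normal subgroup of $E$. Choose a disc $D$ that contains $a$, $b$ and $*$, and no point of $W$. Sliding $a$ or $b$ to $*$ inside $D$ identifies both $\PMod_{W+a}$ and $\PMod_{W+b}$ with $E$. Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:semi}
 \PMod_V/\nc{T_{ab}}\ \cong\ E\times_{\PMod_W}E\ =\ F\rtimes E.
\end{equation}
In the last term, $F$ is the subgroup $1\times F$, which comes from pushing $b$, and $E$ is the diagonal.

For $u,v\in W$, choose the collision path of type $uv$ outside $D$. Then $T_{uv}$ maps to the diagonal element $(T_{uv},T_{uv})$. Let $L_{uv}$ be the normal closure of $T_{uv}$ in $E$.

For any $L\lhd E$, the normal closure of the diagonal copy of $L$ in $F\rtimes E$ is $[F,L]\rtimes L$. So the quotient by it is
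\begin{equation}\label{eq:quot}
 (F/[F,L])\rtimes(E/L).
\end{equation}
We apply this to the product $L$ of the $L_{uv}$ over the non-edges of $\Lambda$. Then \eqref{eq:quot} is $\G_{S\Lambda}$, the quotient $E/L$ is $\G_{C\Lambda}$, and $[F,L]=\prod[F,L_{uv}]$. It remains to prove that
\[
 [F,L_{uv}]=[R_u,R_v].
\]

\emph{The inclusion $\subset$.} Choose geometric generators of $F$ adapted to the collision path $s$. That is, $y_u$ and $y_v$ reach a neighbourhood of $s$ along a common path, and the other generators avoid this neighbourhood. The twist $T_{uv}$ conjugates $y_u$ and $y_v$ by $(y_uy_v)^{\pm1}$, and fixes the other generators. So it acts trivially on $F/[R_u,R_v]$. The subgroups $R_u$ and $R_v$ are normal in $E$, because pure mapping classes preserve the conjugacy class of a loop around each puncture. Hence all of $L_{uv}$ acts trivially on $F/[R_u,R_v]$.

\emph{The inclusion $\supset$.} By \eqref{eq:semi} and \eqref{eq:quot}, the group $F/[F,L_{uv}]$ embeds in
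\[
 H=\PMod_V/\nc{T_{ab},T_{uv}}.
\]
A simple loop around $u$ maps to the class of a twist $T_{bu}^{\pm1}$, which lies in $N_u$. As $N_u$ is normal, the image of $R_u$ in $H$ lies in the image of $N_u$. The same holds for $v$. Since $|V|\ge5$, Lemma~\ref{lem:one} applies to the pair $u,v$. It shows that the images of $N_u$ and $N_v$ in $H$ commute. Hence $[R_u,R_v]\subset[F,L_{uv}]$.
\end{proof}

\section{Homotopy groups as centres}\label{sec:centre}

\subsection{A formula for cohomotopy groups}\

We keep the notation $F$ and $C$ of \eqref{eq:C}. Let $K$ be the clique complex of $\Lambda$. For a nonempty $X\subset W$ put $F_X=\pi_1(S^2\smallsetminus X)$, and let
\[
 \K=\bigcap_{X\in K}\ker(F\to F_X).
\]
It is enough to take the intersection over the maximal cliques.

\begin{proposition}\label{prop:cohomotopy}
For any nonempty graph $\Lambda$, we have $C\subset\K$ and $\K/C\cong[\Sigma^2K,S^2]_*$.
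\end{proposition}

\begin{proof}
Write $W=\{0,\dots,n\}$ and regard $K$ as a simplicial subset of $\Delta^n$. A choice of geometric generators identifies $F$ with the group $G_n$ of \eqref{eq:milnor}.

An element of $G_n$ is the same as a simplicial map $\Delta^n\to G$. By \eqref{eq:milnor}, its restriction to the face $X$ is its image in $F_X$. Therefore $\K$ is the group of pointed simplicial maps $\Delta^n/K\to G$.

As $G$ is a Kan complex, taking homotopy classes gives a surjective homomorphism
\[
 \theta\colon\K\longrightarrow[\,|\Delta^n/K|,|G|\,]_*\ \cong\ [\Sigma K,\Omega S^2]_*\ \cong\ [\Sigma^2K,S^2]_*.
\]
Here we used $|\Delta^n/K|\simeq\Sigma K$ and Milnor's theorem. The group structure induced by $G$ agrees with the one induced by the suspension, by the Eckmann--Hilton argument. It remains to show that $\ker\theta=C$.

Let $K^+\subset\Delta^{n+1}$ be the cone over $K$ with apex $n+1$. Since $K^+\cap\Delta^n=K$, we have an inclusion
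\[
 \Delta^n/K\ \subset\ \Delta^{n+1}/K^+.
\]
The larger complex is contractible, as both $\Delta^{n+1}$ and $K^+$ are. So a map $\Delta^n/K\to G$ that extends over it is null-homotopic. Conversely, the constant map extends. By the homotopy extension property for Kan complexes, so does every null-homotopic map. Hence
\[
 \ker\theta=d_{n+1}(\K^+),
\]
where $\K^+\subset G_{n+1}$ consists of the elements that are trivial on $K^+$.

The group $G_{n+1}$ is free on $y_0,\dots,y_n$. Restriction to the face $X+(n+1)$ kills the $y_v$ with $v\notin X$, and its target is free on the $y_v$ with $v\in X$. So its kernel is $\ker r_X$ in the notation of Lemma~\ref{lem:free}. That lemma gives
\[
 \K^+=\prod_{uv\text{ non-edge}}[\nc{y_u},\nc{y_v}].
\]
The map $d_{n+1}\colon G_{n+1}\to G_n$ is surjective and sends $y_v$ to $y_v$ for $v\le n$. Therefore it sends $\K^+$ onto $C$.
\end{proof}

\subsection{The kernel of the clique map}\

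\begin{theorem}\label{thm:kernel}
If $\Lambda$ is thick, then the kernel of the clique map $\Phi$ of $\G_{S\Lambda}$ is the subgroup $\K/C$ of $F/C$. In particular, it is isomorphic to $[\Sigma^2K,S^2]_*$.
\end{theorem}

\begin{proof}
The maximal cliques of $S\Lambda$ are the sets $X+a$ and $X+b$, where $X$ is a maximal clique of $\Lambda$.

By Lemma~\ref{lem:cone}, an element has trivial image in every $\PMod_{X+a}$ if and only if it has trivial image in $\G_{C\Lambda}$. By Proposition~\ref{prop:split}, this holds if and only if it lies in $F/C$.

On $F/C$, the map to $\PMod_{X+b}$ is the projection to $F_X$ followed by point-pushing. Point-pushing is injective by (P1), since $|X|\ge3$. Hence $\ker\Phi=\K/C$, and Proposition~\ref{prop:cohomotopy} finishes the proof.
\end{proof}

\subsection{The centre and a finite presentation}\

Recall that $O_k$ has $k$ pairs of vertices. We write $\bar v$ for the partner of $v$, which is the only vertex not adjacent to $v$.

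\begin{theorem}\label{thm:main}
Let $k\ge4$. The following subsets of $\G_k$ coincide:
\begin{itemize}
\item the kernel of the clique map,
\item the centre,
\item the set of elements of finite order.
\end{itemize}
They form a group isomorphic to $\pi_k(S^2)$. Moreover,
\begin{equation}\label{eq:pres}
 \G_k\cong P_{2k-1}\big/\nc{\sigma_1^2,\ \sigma_3^2,\ \dots,\ \sigma_{2k-3}^2,\ \Delta_{2k-2}^2,\ \Delta_{2k-1}^2}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The kernel.} We have $O_k=SO_{k-1}$, the suspension of $O_{k-1}$. A maximal clique of $O_{k-1}$ consists of one vertex from each pair, so it has $k-1\ge3$ vertices. We can pass between any two maximal cliques by replacing one vertex at a time with its partner. Each step keeps $k-2\ge2$ vertices, so $O_{k-1}$ is thick.

The clique complex of $O_{k-1}$ is the join of $k-1$ copies of $S^0$, which is $S^{k-2}$. By Theorem~\ref{thm:kernel},
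\[
 \ker\Phi\cong[S^k,S^2]_*=\pi_k(S^2).
\]

\emph{The kernel is central.} Let $\overline N_v$ be the image of $N_v$ in $\G_k$. Forgetting $v$ is surjective, and it maps the normal closure of the relators of $O_k$ onto that of the relators of $O_k-v$. Hence $\overline N_v$ is the kernel of $\G_k\to\G_{O_k-v}$.

The graph $O_k-v$ is a cone over $O_{k-1}$ with apex $\bar v$, and its maximal cliques are maximal cliques of $O_k$. So Lemma~\ref{lem:cone} gives $\ker\Phi\subset\overline N_v$ for every vertex $v$.

By Lemma~\ref{lem:one}, $\overline N_v$ commutes with $\overline N_{\bar v}$. Thus $\ker\Phi$ commutes with every $\overline N_w$. These subgroups generate $\G_k$, because the generators in (P3) satisfy $A_{uw}\in N_w$. Therefore $\ker\Phi$ is central.

\emph{The three subsets agree.} For each maximal clique $X$ of $O_k$, the map $\G_k\to\PMod_X$ is surjective. Since $|X|=k\ge4$, its target is torsion-free and has trivial centre by (P1). So every central element, and every element of finite order, lies in $\ker\Phi$. Conversely, $\ker\Phi$ is central by the previous step. It is finite because $\pi_k(S^2)$ is finite for $k\ge4$ \cite{Ser}.

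\emph{The presentation.} Label the punctures $1,\dots,2k$, with pairs $\{2j-1,2j\}$, and put $2k$ at infinity. By (P2), the pure mapping class group is $P_{2k-1}/\langle\Delta_{2k-1}^2\rangle$. For $j<k$ we may take $T_{2j-1,2j}=\sigma_{2j-1}^2$. A curve around the last pair is a curve around the first $2k-2$ punctures, so we may take $T_{2k-1,2k}=\Delta_{2k-2}^2$. This proves \eqref{eq:pres}.
\end{proof}

Thus $\G_k$ is presented by the $\binom{2k-1}{2}$ generators $A_{ij}$, Artin's relations \cite{Art}, and $k+1$ further relations.

\begin{example}
Let $k=4$ and $W=\{0,\dots,5\}$, with pairs $\{0,1\}$, $\{2,3\}$ and $\{4,5\}$. Consider the simplicial map $\Delta^5\to\Delta^3$ that merges $1$ with $2$ and merges $3$ with $4$. It sends the octahedron $K$ to $\partial\Delta^3$. Only the triangle $\{0,2,4\}$ maps onto the face $\{0,1,2\}$, so the degree is $\pm1$.

The generator of $\pi_4(S^2)=\ZZ/2$ is represented by $[[y_0,y_1],[y_0,y_1y_2]]\in G_3$, see \cite{Wu,EM}. Pulling it back, we find that the only element of order two in $\G_4$ is obtained by pushing $b$ along the loop
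\[
 \big[[y_0,\ y_1y_2],\ [y_0,\ y_1y_2y_3y_4]\big].
\]
\end{example}

\section{Application to arrangements of lines and conics}\label{sec:conic}

\subsection{Moduli spaces with collision strata}\

For $k\ge3$, let $Y_k$ be the space of tuples $(z_1,z_1',\dots,z_k,z_k')\in(\PP^1)^{2k}$ such that
\[
 (z_1,z_2,z_3)=(\infty,0,1)\qquad\text{and}\qquad
 \{z_i,z_i'\}\cap\{z_j,z_j'\}=\varnothing\quad\text{for }i\ne j.
\]
This is a connected complex manifold of dimension $2k-3$.

\begin{lemma}\label{lem:moduli}
We have $\pi_1Y_k\cong\G_k$. Moreover, $Y_k$ is the complement in $\CC^{2k-3}$ of $2(k-1)(k-2)$ hyperplanes and $2k-4$ quadrics.
\end{lemma}

\begin{proof}
The complement in $Y_k$ of the $k$ irreducible hypersurfaces $z_j=z_j'$ is $M_{0,2k}$. Their meridians are the twists along collision paths between partners. So the first claim follows from (P4).

Let $w$ run over the $2k-4$ coordinates $z_2',z_3',z_4,z_4',\dots,z_k,z_k'$. Each of them is finite, since it differs from $z_1=\infty$. The coordinate $t=1/z_1'$ is also finite, since $z_1'\ne z_2=0$. So $t$ and the $w$ are coordinates on $\CC^{2k-3}$.

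The remaining conditions on $z_1'$ are $t\neq1$ and $tw\ne1$ for each $w$. They remove one hyperplane and $2k-4$ quadrics. There are $4\binom{k-1}{2}$ conditions among the pairs $2,\dots,k$. One of these, $z_2\ne z_3$, holds automatically, and each of the others removes a hyperplane.
\end{proof}

\subsection{Plane sections}\

\begin{corollary}\label{cor:conic}
For $k\ge4$, there is an arrangement of $2(k-1)(k-2)$ lines and $2k-4$ smooth conics in $\CC^2$ whose complement has fundamental group $\G_k$. Its torsion elements form a central subgroup isomorphic to $\pi_k(S^2)$. For $k=2p$ with $p$ prime, this group contains an element of order $p$.
\end{corollary}

\begin{proof}
By the Zariski--Lefschetz theorem \cite{HL}, intersecting the complement of a hypersurface in affine space with a generic affine $2$-plane does not change its fundamental group. We apply this to $Y_k$.

On a generic plane, the functions $t$ and $w$ are affine coordinates for each $w$. So the quadric $tw=1$ meets the plane in a smooth conic, and each hyperplane meets it in a line. The first two claims now follow from Lemma~\ref{lem:moduli} and Theorem~\ref{thm:main}. The last one holds because $\pi_{2p}(S^2)\cong\pi_{2p}(S^3)$ contains an element of order $p$ \cite{Ser}.
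\end{proof}

The smallest case consists of twelve lines and four conics, and its group has centre $\ZZ/2$.

\end{document}
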